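\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\bv}{\mathbf{v}}
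\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Pathwise and path-by-path uniqueness]{Pathwise uniqueness without path-by-path uniqueness for Brownian motion in a quadrant with oblique reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Skorokhod equation in the closed first quadrant,
\[ X_t=x_0+B_t+\int_0^t \bv(X_s)\,dL_s, \]
where $B$ is planar Brownian motion, $\bv=(-a,1)$ on the horizontal side, $\bv=(1,b)$ on the vertical side, and $a>b>0$. One may ask for uniqueness for every continuous driving path, for almost every Brownian path, or only among adapted processes. The first property is known to hold exactly when $ab\le1$. Bass and Burdzy showed that the second fails when $\log(ab)>\frac\pi2(a-b)$.

We prove that the three properties are all different. For a non-empty open set of $(a,b)$ the equation has a pathwise unique strong solution, and yet almost every Brownian path drives a continuum of solutions. For another non-empty open set, on which $ab>1$, almost every Brownian path drives exactly one solution. We give a necessary and sufficient condition for the latter property, and show that it fails in a whole neighborhood of the set where $\log(ab)\ge\frac\pi2(a-b)$.
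\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}

Let $D=[0,\infty)^2$ and let $B$ be a standard planar Brownian motion. Obliquely reflecting Brownian motion in $D$ is described by the Skorokhod equation
\begin{equation}\label{def-skor}
X_t=x_0+B_t+\int_0^t\bv(X_s)\,dL_s,\qquad t\ge0,
\end{equation}
in which $L$ is the local time on $\partial D$ and the vector $\bv$ is $(-a_1,1)$ on the horizontal side and $(1,-a_2)$ on the vertical side. Processes of this kind are the heavy traffic limits of queueing networks; see \cite{W95}. Put $\theta_i=\arctan a_i$ and
\begin{equation}\label{def-param}
\alpha=\frac2\pi(\theta_1+\theta_2),\qquad \beta=|a_1a_2|,\qquad \mu=\frac\pi2(a_1+a_2).
\end{equation}
The process is a semimartingale exactly when $\alpha<1$ \cite{W85}, and from $x_0\ne0$ it reaches the corner exactly when $\alpha>0$ \cite{VW}. Solutions can separate only at the corner, so we suppose that $0<\alpha<1$. If $a_1,a_2\ge0$, then $\beta<1$ and there is uniqueness in every sense \cite{HR,W95}. Up to an exchange of the axes, the case that remains is
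\[ a_1=a,\qquad a_2=-b,\qquad a>b>0. \]

What does it mean for \eqref{def-skor} to have a unique solution? The equation contains no stochastic integral and can be solved for each path separately. There are therefore three natural answers, each of which implies the next.
\begin{itemize}
\item[(D)] \emph{Deterministic uniqueness}: the solution is unique when $B$ is replaced by any continuous function.
\item[(A)] \emph{Path-by-path uniqueness}: the solution is unique for almost every Brownian path.
\item[(P)] \emph{Pathwise uniqueness} in the sense of Yamada and Watanabe: two solutions agree almost surely if they are adapted to a filtration in which $B$ is a Brownian motion.
\end{itemize}
Property (P) yields a strong solution. Property (A) says that the solution is an almost everywhere continuous function of the driving path (Proposition \ref{prop-cont}), which is what is needed to prove limit theorems by the continuous mapping theorem.

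It is known that (D) holds if and only if $\beta\le1$. Bass and Burdzy \cite{BBa} proved that (A) fails if
\begin{equation}\label{BB-cond}
\log\beta>\mu,
\end{equation}
and they left open the range $0<\log\beta\le\mu$. Bass \cite[Remark 3.5]{Ba} raised the possibility that (A) holds for some reflection vectors for which (D) does not.

Our main result is that (D), (A) and (P) break down at different places, and that (A) breaks down strictly inside the range left open. Any curve of parameters that leads from $\beta\le1$ to \eqref{BB-cond} passes through an open set where (A) holds and (D) fails. It also passes through an open set where (P) holds and (A) fails. In this second set \eqref{def-skor} is well posed by all the usual standards of stochastic analysis, but for almost every Brownian path it has a continuum of solutions. The exact statement is Theorem \ref{main-theorem}. Theorem \ref{thm-crit} characterizes (A) by the finiteness of the value of an optimal stopping problem. We do not obtain a formula for the boundary of the region where (A) holds.

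In \cite[Section 10]{BBa} the absence of a strong solution under \eqref{BB-cond} is inferred from the failure of (A) and uniqueness in law. Our theorem shows that this inference is not valid in general, the reason being that uniqueness in law does not apply to solutions that anticipate. Our open set is disjoint from the region \eqref{BB-cond}, so the conclusion stated in \cite{BBa} is not contradicted. We do not use it.

We turn to earlier work. Deterministic uniqueness for $\beta<1$ is due to Harrison and Reiman \cite{HR}, with an extension in \cite{W95}. Mandelbaum \cite{Man} treated $\beta=1$ and found the spiralling counterexample for $\beta>1$; see \cite{Ba} for an exposition and \cite{BBb} for the complete deterministic picture in two dimensions. Bernard and El Kharroubi \cite{BEK} gave a counterexample in three dimensions. Taylor and Williams \cite{TW} proved uniqueness in law. Pathwise uniqueness in spite of deterministic non-uniqueness is known for Brownian motion perturbed at its extrema \cite{CD,Davis}, where the difficulty is confined to the initial time.

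Path-by-path uniqueness was established by Davie \cite{Davie} for equations with additive noise and bounded drift. Shaposhnikov and Wresch \cite{SW} and Anzeletti \cite{Anz} separated it from pathwise uniqueness by means of singular time-dependent drifts designed for the purpose. For a recent comparison of the various notions see \cite{HCR}. The closest relative of our result that we know is the bifurcation of skew Brownian flow at exceptional times, found by Burdzy and Kaspi \cite{BK}. That flow is one-dimensional and ordered, and its equation involves the local time of the solution, so it is not a problem posed for general continuous driving paths.

Two ideas are taken from \cite{BBa}: the distance between nearby solutions is multiplied by $\beta$ on each round trip between the sides, and an initial perturbation may be chosen after the Brownian path has been seen. Our comparison of two thresholds, neither of which is computed, is in the spirit of the enhancement arguments of Aizenman and Grimmett \cite{AG} in percolation.

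Section \ref{sect-prelim} contains the statements and a sketch of the argument. In Section \ref{sect-set} we show that the set of all solutions is connected, and in Section \ref{sect-steer} we show how it can be flattened and folded. The criterion for (A) is proved in Section \ref{sect-crit} and applied in Section \ref{sect-cross} near the region \eqref{BB-cond}. Section \ref{sect-uni} gives a sufficient condition for uniqueness that involves only a bounded range of scales. The key estimate is in Section \ref{sect-pairs}, and Section \ref{sect-end} completes the proofs. Section \ref{sect-notation} lists the notation.

\section{Preliminaries}\label{sect-prelim}

Let $\calQ=\{(a,b):a>b>0\}$. For $(a,b)\in\calQ$ we have $0<\alpha<1$, $\beta=ab$ and $\mu=\frac\pi2(a-b)>0$. Denote the horizontal side of $D$ by $\Gamma_d$ and the vertical side by $\Gamma_u$. Let $\calC$ be the space of continuous $f:[0,\infty)\to\R^2$ with $f(0)=0$, with the topology of locally uniform convergence.

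A \emph{solution} from $x\in D$ driven by $f\in\calC$ is a continuous function $g$ with values in $D$ such that
\begin{equation}\label{def-SP}
g_1=x_1+f_1-a\,m_d+m_u,\qquad g_2=x_2+f_2+m_d+b\,m_u.
\end{equation}
Here $m_d$ and $m_u$ are continuous, non-decreasing and zero at time 0, $m_d$ increases only when $g\in\Gamma_d$, and $m_u$ increases only when $g\in\Gamma_u$. This is the precise meaning of \eqref{def-skor}. When no driving function is named it is $B$, with $B_0=0$. An \emph{adapted solution} is a process that is almost surely a solution and is adapted to some filtration in which $B$ is a Brownian motion.

We use three known facts.

\smallskip
(F1) A solution exists for every $x$ and $f$ \cite{BEK}. As long as only one side is touched, \eqref{def-SP} is solved by the one-dimensional Skorokhod formula, and the solution is a Lipschitz function of $(x,f)$. Hence all solutions from $x$ agree until they reach the origin, and this part of the path is a non-anticipating function of $f$.

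\smallskip
(F2) For every $x$ there is an adapted solution $X$ on some probability space, and the law of $(X,B)$ is unique \cite[Theorem 1.3]{TW}. By the Yamada--Watanabe theorem, in the form given in \cite{Ku}, (P) implies that $X$ is a strong solution.

\smallskip
(F3) The function
\begin{equation}\label{def-h}
h(re^{i\vartheta})=r^\alpha\cos(\alpha\vartheta-\theta_1)
\end{equation}
is comparable to $r^\alpha$ on $D$, and $h(X)$ is a local martingale until $X$ reaches the origin \cite{VW}. Solutions are unbounded, because $X^2_{t+1}\ge B^2_{t+1}-B^2_t$. It follows that the solution from $x$ reaches the origin almost surely, and that it first reaches the circle of radius $R\ge|x|$ with probability comparable to $(|x|/R)^\alpha$. All this is also true when $b=0$.

\smallskip
Let $\calD$, $\calA$ and $\calP$ be the sets of $(a,b)\in\calQ$ for which (D), (A) and (P), respectively, hold for every starting point. Thus $\calD=\{\beta\le1\}$ and $\calD\subset\calA\subset\calP$. Let
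\[ \calB=\{(a,b)\in\calQ:\log\beta\ge\mu\}. \]
Closures and interiors are taken in $\calQ$. Here is the main theorem.

\begin{theorem}\label{main-theorem}
The following hold.
\begin{itemize}
\item[(i)] $\calD\subset\calA^\circ$.
\item[(ii)] $\ol\calA\cap\calB=\emptyset$.
\item[(iii)] $\ol\calA\subset\calP^\circ$.
\item[(iv)] If $(a,b)\notin\calA$, then for each $x\in D$ almost every Brownian path drives a continuum of solutions from $x$.
\end{itemize}
Consequently the open sets
\[ \calU_1=\calA^\circ\setminus\calD,\qquad \calU_2=\calP^\circ\setminus(\ol\calA\cup\calB) \]
are non-empty, and every continuous curve in $\calQ$ from $\calD$ to $\calB$ meets both.
\end{theorem}

\begin{remark}
The last assertion follows from (i)--(iii). The curve is in $\calU_1$ just after its last visit to $\calD$, and in $\calU_2$ just after its last visit to $\ol\calA$. For instance, $(3,\frac13)\in\calD$ and $(3,2)\in\calB$. So for $a=3$ each of the two kinds of behavior occurs on an interval of values of $b$ between $\frac13$ and $2$.
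\end{remark}

A \emph{continuum}, as a set, is non-empty, compact and connected. For compact $K\subset D$ and $s\le t$, let $\Phi_{s,t}(K)$ be the set of values at time $t-s$ of all solutions that start in $K$ and are driven by $B_{s+\cdot}-B_s$. Write $\Phi_t=\Phi_{0,t}$. For a continuum $K\subset D$ put
\begin{equation}\label{def-V}
\varphi(K)=\big[(\diam K-\dist(0,K))^+\big]^\alpha,\qquad V(K)=\sup_\tau\E\,\varphi(\Phi_\tau(K)),
\end{equation}
where $\tau$ ranges over the bounded stopping times of $B$. We need three segments:
\begin{equation}\label{def-I}
I=[0,1]\times\{0\},\qquad J=[0,1]\times\{1\},\qquad J'=\{1\}\times[0,1].
\end{equation}

\begin{theorem}\label{thm-crit}
We have $(a,b)\in\calA$ if and only if $V(I)<\infty$. Moreover, $V(I)$ is bounded on the intersection of $\calA$ with any compact subset of $\calQ$.
\end{theorem}

We describe the idea of the proof. A solution makes about $\eps^{-\alpha}$ excursions of size $\eps$ from the corner before it leaves the unit disc, and each excursion is an opportunity to branch. So what matters is whether a discrepancy of size $\eps$ grows to size 1 with probability much larger or much smaller than $\eps^\alpha$. For (P) the discrepancy is the distance between two given solutions. For (A) it is the diameter of a connected set of solutions, since we may decide afterwards which of them to follow.

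Far from the corner, a short segment is flattened against one side and then against the other, and its length behaves like the distance between its endpoints. Near the corner it can also be folded. A fold can bring two given points together, but it cannot reduce a segment to a point. Thus on every scale there is a chance that the pair collapses while the segment survives. If the segment does not grow fast enough to destroy (A), then the pair falls short by a definite margin. This margin survives a small change of $(a,b)$, which gives (iii).

The letters $c$ and $C$ denote positive constants that may change from line to line. They can be chosen uniformly for $(a,b)$ in compact subsets of $\calQ$, except in the arguments of Section \ref{sect-cross} where $(a,b)$ is fixed. Discs are closed and centered at the origin unless we say otherwise.

\section{The set of all solutions}\label{sect-set}

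Write $\Osc(f,[s,t])=\sup_{s\le s'\le t'\le t}|f(t')-f(s')|$. The first lemma is well known. We include the proof because we shall use the argument again.

\begin{lemma}\label{lem-osc}
(i) There is a constant $\chi$ such that every solution satisfies
\[ \Osc(g,[s,t])\le\chi\Osc(f,[s,t]). \]
(ii) Suppose $(a_n,b_n,x_n,f_n)\to(a,b,x,f)$, and let $g_n$ be a solution for the $n$th set of data. Then $\{g_n\}$ is relatively compact, and each limit point is a solution for $(a,b,x,f)$.
\end{lemma}

\begin{proof}
Let $\omega=\Osc(f,[s,t])$. If $m_d$ increases on $[s,t]$, let $t'$ be the last zero of $g_2$ in that interval. Since $g_2(t')\le g_2(s)$ and $b\,m_u$ is non-decreasing, the second equation in \eqref{def-SP} gives $m_d(t)-m_d(s)=m_d(t')-m_d(s)\le\omega$. In the same way the first equation gives $m_u(t)-m_u(s)\le(1+a)\omega$. This proves (i). Part (ii) follows from these bounds and the Arzel\`a--Ascoli theorem, since the conditions on $m_d$ and $m_u$ are preserved under locally uniform limits.
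\end{proof}

Give the compact subsets of $D$ the Hausdorff metric. By the lemma, $\Phi_t(K)$ is compact and continuous in $t$. It is an upper semicontinuous, and hence Borel, function of $K$ and of the path of $B$ up to time $t$. Solutions can be restricted and concatenated, so $\Phi_{t,t'}(\Phi_{s,t}(K))=\Phi_{s,t'}(K)$.

The next result is an analogue of Kneser's theorem for ordinary differential equations.

\begin{lemma}\label{lem-kneser}
If $K$ is a continuum and $f\in\calC$, then the set of solutions on $[0,T]$ that start in $K$ is connected. In particular $\Phi_t(K)$ is a continuum.
\end{lemma}

\begin{proof}
For $\delta>0$ and $s\in[0,T]$ let $\lambda(t)=\max(t\wedge s,t-\delta)$. Consider the delayed problem obtained from \eqref{def-SP} by replacing $b\,m_u(t)$ with $b\,m_u(\lambda(t))$. On $[0,s]$ it is the original problem. A solution on $[0,s]$ has exactly one extension to a solution of the delayed problem on $[0,T]$. Indeed, on each successive interval of length $\delta$ the delayed term is already known, so the second equation determines $m_d$ and then the first determines $m_u$.

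The delayed term is non-decreasing, so the bounds on $m_d$ and $m_u$ in the preceding proof still hold. Hence all these extensions, for all $s$ and $\delta$ and all starting points in $K$, lie in one compact set of paths. By compactness and uniqueness, the extension of a given solution from time $s$ depends continuously on $s$. For $s=0$ it depends only on the starting point, and does so continuously.

Let $g$ and $\wt g$ be solutions that start in $K$. Take the extensions of $g$ from all $s\in[0,T]$, the extensions of $\wt g$ from all $s\in[0,T]$, and the extensions from $s=0$ of all points of $K$. Together they form a continuum that contains $g$ and $\wt g$. Along a sequence $\delta\to0$ these continua converge to a continuum containing $g$ and $\wt g$. Since $|\lambda(t)-t|\le\delta$, the limit consists of solutions of \eqref{def-SP} that start in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}(iv)]
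Let $E_t$ be the event that there is more than one solution from the origin on $[0,t]$. These events increase with $t$, and by scaling they all have the same probability. By Blumenthal's law this probability is 0 or 1. The solution from any $x$ is unique until it reaches the origin, which it does at a finite stopping time of $B$. So if the probability is 0, then $(a,b)\in\calA$. If it is 1, then almost surely there are two solutions from $x$, and by Lemma \ref{lem-kneser} there is a continuum of them.
\end{proof}

We shall measure the distance between solutions in the norms
\begin{equation}\label{def-N}
N_d(z)=|z_1|+a|z_2|,\qquad N_u(z)=b'|z_1|+|z_2|,\qquad b'=\max(b,1/a).
\end{equation}
Note that
\begin{equation}\label{norm-comp}
N_u\le b'N_d,\qquad N_d\le aN_u,\qquad ab'=\beta\vee1.
\end{equation}

\begin{lemma}\label{lem-norm}
Let $z=g-\wt g$ be the difference of two solutions with the same driving function.

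(i) $N_d(z)$ is non-increasing while neither solution touches $\Gamma_u$, and $N_u(z)$ is non-increasing while neither touches $\Gamma_d$.

(ii) If $\beta\le1$, then $N_d(z)$ is non-increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
(i) Away from $\Gamma_u$, the quantity $z_1+az_2$ is constant and $z_2$ moves monotonically towards 0. This gives the first claim, and the second is similar.

(ii) Put $n_d=m_d-\wt m_d$ and $n_u=m_u-\wt m_u$. Then
\[ dz_1=dn_u-a\,dn_d,\qquad dz_2=dn_d+b\,dn_u,\qquad z_1\,dn_u\le0,\qquad z_2\,dn_d\le0. \]
On $\{z_1z_2\ne0\}$ it follows that $dN_d(z)\le(\beta-1)|dn_u|\le0$. Since $z_i$ is continuous and of bounded variation, $dz_i$ vanishes on $\{z_i=0\}$. Therefore $dz_1=(1+\beta)\,dn_u$ on $\{z_2=0\}$ and $dz_2=(1+\beta)\,dn_d$ on $\{z_1=0\}$. On these sets too, $dN_d(z)\le0$.
\end{proof}

\section{Flattening and folding}\label{sect-steer}

Part (i) of the following lemma allows us to compare any continuum with the segments \eqref{def-I}. Part (ii) is the source of the difference between (A) and (P). It is important that $c_0$ does not depend on $\eta$.

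\begin{lemma}\label{lem-steer}
For each $\rho\in(0,1]$ there is $c_0=c_0(\rho)\in(0,1)$ with the following properties. Let $K$ be a continuum that meets the unit disc and has $\diam K\ge\rho$.

(i) Let $F$ be one of $I$, $J$, $J'$. With probability at least $c_0$ there are $t\le1$ and $r\ge c_0$ such that $\Phi_t(K)\supset rF$.

(ii) Let $\eta\in(0,1)$, and let $x,y\in K$ lie in the unit disc. With probability at least $c(\rho,\eta)>0$, the set $\Phi_1(\{x,y\})$ lies in the disc of radius $\e ta$ and $\diam\Phi_1(K)\ge c_0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We first describe some piecewise linear driving functions, called programs, and their action on a subset $A$ of $D$ in the disc of radius 2. A program consists of a displacement by $(1,1)$, at most six moves, and a final straight displacement.

In a $d$-move the driving function goes to the right, then down by an amount $c$, and then up by $c$. The first leg is so long that the image of $A$ stays at distance at least 1 from $\Gamma_u$. A $u$-move is defined in the same way with the axes exchanged. Up to translations, the two moves act by
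\[ z\mapsto z+(c-z_2)^+(-a,1)\qquad\text{and}\qquad z\mapsto z+(c-z_1)^+(1,b). \]
Call a move \emph{full} if $c$ exceeds the relevant coordinate of every point by at least 1. Up to a translation, a full $d$-move sends $z$ to the point $z_1+az_2$ of a horizontal line. A full $u$-move sends $z$ to the point $z_2-bz_1$ of a vertical line.

Suppose that $f$ stays within $\eps$ of a program. During the first displacement both coordinates of $f$ are at least $-\eps$, so $m_d\le\eps$ and $m_u\le(1+a)\eps$ as in Lemma \ref{lem-osc}. During each move only one side is within reach, and (F1) applies. So for small $\eps$ every solution from $A$ driven by $f$ stays within $C\eps$ of the programmed one. This remains true in the final displacement for points which the program keeps more than $C\eps$ away from $\partial D$.

Moreover, a full $d$-move still produces a set that is exactly horizontal, because all the solutions are on $\Gamma_d$ at the moment when $f_2$ attains its minimum over the move. The corresponding statement holds for full $u$-moves. Our programs have bounded length and are run at constant speed. By the Cameron--Martin theorem, $B$ stays within $\eps$ of any one of them with probability at least $c(\eps)>0$.

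\smallskip
\emph{Step 2.} We prove (i). Take a point of $K$ in the unit disc, and let $K'$ be its component in the part of $K$ within distance $\rho/2$ of it. Then $K'$ is a continuum and $\diam K'\ge\rho/2$. The forms $z_1+az_2$ and $z_2-bz_1$ are linearly independent, so one of them maps $K'$ onto an interval of length at least $c\rho$. Hence at most two full moves turn $K'$ into a segment of length at least $2\ell_0$, where $\ell_0=\ell_0(\rho)>0$. We can make this segment horizontal or vertical, as we wish.

Let $\eps_1<\ell_0/2$ be small. Finish the program at time $1/2$ by bringing the left, or lower, endpoint to $(\eps_1,\eps_1)$. By Step 1 and Lemma \ref{lem-kneser}, with probability at least $c(\eps_1)$ the set $\Phi_{1/2}(K')$ is a horizontal, or vertical, segment of length at least $\ell_0$ whose left, or lower, endpoint $z$ is within $\eps_1/2$ of $(\eps_1,\eps_1)$.

The segment now moves rigidly until this endpoint hits $\partial D$. In the horizontal case, with probability bounded below, this happens before time 1 at a point $(0,r)$ with $\eps_1\le r\le2\eps_1$. The segment then contains $rJ$. The vertical case gives $rJ'$ in the same way.

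For $I$ we use the horizontal segment. Let $\xi$, with pushing terms $l_d$ and $l_u$, solve \eqref{def-SP} with $b$ replaced by 0, starting from $z$ and driven by $B_{1/2+\cdot}-B_{1/2}$. Fix $t$ and let $l_u(t)\le w\le\ell_0$. Then
\[ s\mapsto\xi(s)+(w-l_u(s),0),\qquad 0\le s\le t, \]
is a solution of the original problem from $z+(w,0)$, with $m_d=l_d$ and $m_u=0$. Therefore $\Phi_{1/2+t}(K)\supset(\ell_0/2)I$ provided $\xi(t)=0$ and $l_u(t)\le\ell_0/2$.

By (F3), with probability close to 1 the process $\xi$ reaches the origin before it leaves the disc of radius $\sqrt{\eps_1}$. Its second coordinate is a reflecting Brownian motion, so the exit time from that disc has mean at most $\eps_1$. Also $l_u$ is at most $1+a$ times the oscillation of the driving path. So if $\eps_1$ is a small enough constant, a suitable $t\le1/2$ exists with conditional probability at least $1/2$.

\smallskip
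\emph{Step 3.} We prove (ii). Apply the full moves of Step 2 to $A=K'\cup\{x,y\}$, so that $A$ is mapped into a horizontal line and $K'$ onto a segment of length at least $2\ell_0$. A $u$-move with parameter $c$, followed by a full $d$-move, acts on this line as the fold
\[ t\mapsto\max\big(t-c,\ \beta(c-t)\big), \]
up to a translation. Choose $c$ between the images of $x$ and $y$ so that the fold identifies them. The folded segment has length at least $(\beta\wedge1)\ell_0$. So some $w\in K'$ has an image at distance at least $(\beta\wedge1)\ell_0/2$ from the common image of $x$ and $y$.

If the image of $w$ is on the left, fold once more with $c$ to the right of all the points. This reverses their order and multiplies distances by $\beta$. Finish the program at time 1 by bringing the common image of $x$ and $y$ to $(\eta/2,\eta/2)$. During this displacement the images of $x$, $y$ and $w$ stay at least $\eta/2$ away from $\partial D$. Step 1, with $\eps$ small in terms of $\eta$ and $\rho$, gives (ii) for any $c_0\le(\beta\wedge1)^2\ell_0/4$.
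\end{proof}

\section{A criterion for path-by-path uniqueness}\label{sect-crit}

For $x,y\in D$ let $|x|_\infty=\max(x_1,x_2)$ and
\begin{equation}\label{def-Lambda}
\Lambda(x,y)=(|x|\vee|y|)\,I\ \cup\ |x|_\infty(J\cup J')\ \cup\ |y|_\infty(J\cup J').
\end{equation}
This is a continuum that contains $x$ and $y$.

\begin{lemma}\label{lem-V}
(i) $V$ is Borel measurable and increasing with respect to inclusion, and $V(rK)=r^\alpha V(K)$ for $r>0$. If $S\le T$ are stopping times for the filtration $\{\calF_t\}$ of $B$, $S$ is finite, and $K$ is an $\calF_S$-measurable continuum, then
\begin{equation}\label{V-super}
\E\big[V(\Phi_{S,T}(K));\,T<\infty\mid\calF_S\big]\le V(K).
\end{equation}

(ii) Suppose $K$ meets the disc of radius $r$ and $\diam K\ge\rho r$. Then $V(K)\ge c(\rho)r^\alpha V(F)$ for $F=I,J,J'$. In particular $V(K)\ge c(\rho)r^\alpha$.

(iii) If $r=|x|\vee|y|>0$, then $V(\Lambda(x,y))\le Cr^\alpha V(I)$.
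\end{lemma}

\begin{proof}
(i) Monotonicity is clear and homogeneity comes from scaling. The process $\varphi(\Phi_t(K))$ is continuous, and by Lemma \ref{lem-osc} its supremum over a bounded interval is integrable. The stopping times bounded by a given integer are separable for convergence in probability. Hence the supremum in \eqref{def-V} may be taken over one sequence $\tau_1,\tau_2,\dots$ for all $K$, and $V$ is Borel.

By the strong Markov property it is enough to prove \eqref{V-super} for $S=0$. On $\{T\le n\}$, continue after time $T$ with whichever of $\tau_1,\dots,\tau_n$ is best for $\Phi_T(K)$. On $\{T>n\}$ stop at time $n$. This defines a bounded stopping time, and \eqref{V-super} follows on letting $n\to\infty$.

(ii) We may take $r=1$. Apply \eqref{V-super} at the first time that $\Phi_t(K)$ contains $r'F$ for some $r'\ge c_0$, and use Lemma \ref{lem-steer}(i). For the last claim note that $V(I)\ge\varphi(I)=1$.

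(iii) Suppose that a continuum $K$ is a union of at most five continua $K^i$, and that $\varphi(K)>0$. Then $K$ lies in the disc of radius $2\diam K$, and some $K^i$ has diameter at least $\frac15\diam K$. So by (ii), $\varphi(K)\le C\sum_iV(K^i)$.

Now $\Lambda(x,y)$ is a union of at most five segments $F^i$, each a copy of $I$, $J$ or $J'$ scaled by a factor in $(0,r]$. Apply the last inequality to $\Phi_\tau(\Lambda(x,y))=\bigcup_i\Phi_\tau(F^i)$ and use \eqref{V-super}. This gives $V(\Lambda(x,y))\le C\sum_iV(F^i)$. Finally $V(J)+V(J')\le CV(I)$ by (ii) with $K=I$.
\end{proof}

\begin{proposition}\label{prop-nonuni}
There is a constant $C_*$ such that $V(I)>C_*$ implies $(a,b)\notin\calA$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $c_0=c_0(1)$ and $C_*=4c_0^{-2}$. If $V(I)>C_*$, there are a bounded stopping time $\tau$ and a number $M\ge2$ such that, with $\Delta=\diam\Phi_\tau(I)$,
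\[ \E\big[\Delta^\alpha;\ \dist(0,\Phi_\tau(I))<\Delta\le M\big]\ge C_*. \]
On the event in this formula, apply Lemma \ref{lem-steer}(i) on the scale $\Delta$. With conditional probability at least $c_0$ the set $\Phi_t(I)$ contains $c_0\Delta I$ at some time $t\in[\tau,\tau+M^2]$. Let $\tau'$ be the first such time, and let $\tau'=\tau+M^2$ in all other cases. Put $Z=c_0\Delta$ if there is such a time and $c_0\Delta\ge2$, and put $Z=0$ otherwise. Then $\tau'$ is bounded by a constant $t_0$, and
\begin{equation}\label{one-step}
Z\in\{0\}\cup[2,M],\qquad \E Z^\alpha\ge c_0^2C_*-2=2,\qquad \Phi_{\tau'}(I)\supset ZI\ \text{ if }Z>0.
\end{equation}
In the rest of the proof constants may depend on $M$ and $t_0$.

\smallskip
\emph{Step 2.} Fix $\eps\in(0,1)$. An \emph{attempt} begun at a stopping time $S$ is the following procedure. Set $r_0=\eps$. Given $r_j\in(0,1)$, apply Step 1 to the subsequent increments of $B$ on the scale $r_j$. This takes time at most $t_0r_j^2$ and produces $r_{j+1}=r_jZ_j$, where $Z_j$ is an independent copy of $Z$. Stop at the first index $N$ with $r_N=0$ or $r_N\ge1$, and call the attempt successful in the second case.

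The index $N$ is bounded. The attempt ends at a time $S'\le S+2t_0$, and if it succeeds then $\Phi_{S,S'}(\eps I)\supset I$. Let $p_\eps$ be the probability of success. By \eqref{one-step} and optional stopping,
\begin{equation}\label{cost}
\E\sum_{j<N}r_j^\alpha\le\E r_N^\alpha\le M^\alpha p_\eps.
\end{equation}

\smallskip
\emph{Step 3.} Let $X$ be an adapted solution from the origin and let $T=\inf\{t:h(X_t)=1\}$. Divide time into rounds. Each round begins with $X$ at the origin. It consists of an attempt, followed by a wait until $X$ is again at the origin.

By Lemma \ref{lem-osc}(i), the subadditivity of $t\mapsto t^\alpha$, and \eqref{cost}, the supremum of $h(X)$ over an attempt has conditional expectation at most $Cp_\eps$. During the wait $h(X)$ is a non-negative local martingale. So in each round, given the past, $h(X)$ reaches 1 with probability at most $Cp_\eps$, while the attempt succeeds with probability exactly $p_\eps>0$.

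Let $\nu$ be the number of the first round in which one of these two things happens. Then $1\le(1+C)p_\eps\E\nu$, and the attempt in round $\nu$ succeeds with probability $p_\eps\E\nu\ge1/(1+C)$. Hence with at least this probability there are times $S\le T$ and $S'\in[S,S+2t_0]$ such that
\[ X_S=0,\qquad \Phi_{S,S'}(\eps I)\supset I. \]

The bound does not depend on $\eps$. So with positive probability such times exist for infinitely many $\eps$ of the form $1/n$. For such an outcome, pass to a subsequence along which both times converge. By Lemma \ref{lem-osc}(ii) the limits satisfy $X_S=0$ and $\Phi_{S,S'}(\{0\})\supset I$. Therefore $\Phi_{S'}(\{0\})\supset I$, and the solution from the origin is not unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
If $(a,b)\in\calA$, then $V(I)\le C_*$. If $(a,b)\notin\calA$, then for some $t$ the continuum $\Phi_t(\{0\})$ has positive diameter with positive probability. Lemma \ref{lem-V}(i) and (ii) give $V(\{0\})>0$. The set $\{0\}$ is invariant under scaling, so $V(\{0\})=\infty$. Hence $V(I)=\infty$.
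\end{proof}

\section{Crossing the quadrant}\label{sect-cross}

In this section we prove Theorem \ref{main-theorem}(ii). Let $\calI$ be the open interval of those $\lambda$ for which $|\lambda\pi/2-\theta_i|<\pi/2$ for $i=1,2$. It contains $[0,\alpha]$. For $\lambda\in\calI$ the functions
\begin{equation}\label{def-H}
H_d^\lambda(re^{i\vartheta})=r^\lambda\cos(\lambda\vartheta-\theta_1),\qquad
H_u^\lambda(re^{i\vartheta})=r^\lambda\cos\big(\lambda(\tfrac\pi2-\vartheta)-\theta_2\big)
\end{equation}
are harmonic and comparable to $r^\lambda$ on $D\setminus\{0\}$. The derivative of $H_d^\lambda$ in the direction $(-a,1)$ vanishes on $\Gamma_d$, and that of $H_u^\lambda$ in the direction $(1,b)$ vanishes on $\Gamma_u$. For $\lambda=\alpha$ both functions equal $h$.

\begin{lemma}\label{lem-cross}
Let $X$ be the solution from $x\ne0$ and let $\tau$ be its hitting time of $\Gamma_u$. Then $\tau<\infty$ and $X_\tau\ne0$ almost surely, and for $\lambda\in\calI$,
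\[ \E\sup_{t\le\tau}|X_t|^\lambda\le C_\lambda|x|^\lambda,\qquad \E H_d^\lambda(X_\tau)=H_d^\lambda(x). \]
The same is true with $d$ and $u$ exchanged.
\end{lemma}

\begin{proof}
By It\^o's formula $H_d^\lambda(X)$ is a positive local martingale on $[0,\tau)$. Hence
\[ \P\Big(\sup_{t<\tau}|X_t|^\lambda\ge y|x|^\lambda\Big)\le C_\lambda/y. \]
Taking $\lambda>0$ shows that $\tau<\infty$, since solutions are unbounded. Taking $\lambda<0$ shows that $X_\tau\ne0$. The same bound with $(1+\eps)\lambda$ in place of $\lambda$ gives the moment estimate, and then optional stopping applies.
\end{proof}

For $0\le\delta<\pi/4$ define
\begin{equation}\label{def-G}
G_\delta(\lambda)=\prod_{i=1}^2\frac{\cos(\lambda\delta-\theta_i)}{\cos(\lambda(\frac\pi2-\delta)-\theta_i)},\qquad G=G_0.
\end{equation}
Since $\alpha\pi/2=\theta_1+\theta_2$, we have
\begin{equation}\label{G-prop}
G(0)=G(\alpha)=1,\qquad G'(\alpha)=\tfrac\pi2(\tan\theta_1+\tan\theta_2)=\mu.
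\end{equation}
Let $X$ start at $(1,0)$. Put $S_0=0$, and let $S_1,S_2,\dots$ be the successive hitting times of $\Gamma_u,\Gamma_d,\Gamma_u,\dots$. Lemma \ref{lem-cross} and scaling give
\begin{equation}\label{mgf}
\E|X_{S_{2k}}|^\lambda=G(\lambda)^k,\qquad\lambda\in\calI.
\end{equation}
The value of $G'(\alpha)$ was found in another way in \cite[Section 5]{BBa}. The next lemma is a quantitative form of the expansion mechanism of that paper.

\begin{lemma}\label{lem-kappa}
There is a random variable $\kappa>0$, determined by $B$ on $[0,S_4]$, such that $\P(\kappa<\delta)\le C\delta^c$ for all $\delta>0$ and the following holds. For $0\le y\le\kappa$, the solution $Y$ from $(1,y)$ avoids the origin on $[0,S_4]$, and
\[ Y_{S_4}=X_{S_4}+(0,\beta^2y). \]
\end{lemma}

\begin{proof}
Let $\delta$ be small and put $\delta'=2\delta\max(1,a,\beta,a\beta,\beta^2)$. Let $\Gamma^j$ be the side on which $X_{S_j}$ lies. Put $U_0=0$, and for $j\ge1$ let $U_j$ be the first time $t\ge S_{j-1}$ at which $\dist(X_t,\Gamma^j)\le\delta'$. Let $U_j'$ be the first time after $U_j$ at which the coordinate of $B$ normal to $\Gamma^j$ has decreased by $2\delta'$. Consider the event
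\[ E_\delta=\Big\{\inf_{t\le S_4}|X_t|\ge\sqrt\delta\Big\}\cap\bigcap_{j=0}^3\Big\{\Osc(B,[U_j,U_j'])\le\frac{\sqrt\delta}{4\chi}\Big\}. \]
Lemma \ref{lem-cross} with $\lambda<0$ and the gambler's ruin estimate for planar Brownian motion give $\P(E_\delta^c)\le C\delta^c$.

Suppose that $E_\delta$ occurs and $y\le\delta$. Assume that $|Y-X|<\delta'$ at time $U_j$, where $j\le3$. By Lemma \ref{lem-osc}(i), during $[U_j,U_j']$ both solutions stay at distance at least $\sqrt\delta/4$ from $\Gamma^{j+1}$. Both are on $\Gamma^j$ at time $U_j'$. Hence $S_j\le U_j'<U_{j+1}$, and at time $U_j'$ the difference $Y-X$ has been projected on the direction of $\Gamma^j$ along the reflection vector of that side. It then stays constant until one of the solutions touches $\Gamma^{j+1}$. If its length is less than $\delta'$, this does not happen before $U_{j+1}$. By induction the successive differences are
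\[ (0,y),\quad(ay,0),\quad(0,-\beta y),\quad(-a\beta y,0),\quad(0,\beta^2y). \]
The last of these points upwards, so it persists until $S_4$.

The argument also shows that $U_3'<S_4$ on $E_\delta$, so this event is determined by time $S_4$. Let $\kappa$ be the largest $\delta$ of the form $2^{-k}$, with $k$ above a fixed large number, for which $E_\delta$ occurs.
\end{proof}

\begin{proposition}\label{prop-BB}
Suppose $(a,b)\in\calB$ and $(a_k,b_k)\to(a,b)$. Let $V_k$ be the function \eqref{def-V} for the parameters $(a_k,b_k)$. Then $V_k(I)\to\infty$.
\end{proposition}

\begin{proof}
Call the segment $\{r\}\times[0,\rho r]$, where $r,\rho>0$, a \emph{post} with base $r$ and ratio $\rho$. Say that it is \emph{available} at time $t$ if each of its points is the value at time $t$ of a solution that starts in $J'$ and avoids the origin on $[0,t]$. Thus $J'$ is an available post at time 0. In the first two steps the parameters are $(a,b)$.

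\smallskip
\emph{Step 1.} We show that there is $\rho_*>0$ with the following property. If a post with base $r$ is available at a stopping time, then at a later stopping time, possibly infinite, a post with ratio $\rho_*$ is available. Its base $r'$, taken to be 0 if the time is infinite, satisfies $\E(r')^\alpha=r^\alpha$ conditionally on the past.

We may suppose that the initial time is 0 and $r=1$. Let $\rho_0$ be the initial ratio and let $X$ start at $(1,0)$. Put $Z_j=|X_{S_{4j}}|/|X_{S_{4j-4}}|$, and let $\kappa_j$ be the variable of Lemma \ref{lem-kappa} for the interval $[S_{4j-4},S_{4j}]$ after rescaling. The pairs $(Z_j,\kappa_j)$ are i.i.d. By that lemma, a post with base $|X_{S_{4j}}|$ and ratio $\rho_j$ is available at time $S_{4j}$, where
\[ \rho_j=(\rho_{j-1}\wedge\kappa_j)\,\beta^2/Z_j. \]
With $w_j=-\log\rho_j$, $\zeta_j=-\log\kappa_j$ and $\xi_j=\log Z_j-2\log\beta$, this reads
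\[ w_j=(w_{j-1}\vee\zeta_j)+\xi_j. \]

By \eqref{G-prop} and \eqref{mgf}, $\E Z_1^\alpha=1$. Let $\Q$ be the law under which the pairs are i.i.d.\ and each has density $Z_j^\alpha$ with respect to its original law. Under $\Q$ the variable $\xi_1$ is not constant, $|\xi_1|$ has an exponential moment, and
\[ \E^\Q\xi_1=2\mu-2\log\beta\le0. \]
By Lemma \ref{lem-kappa} and H\"older's inequality, $\zeta_1^+$ also has an exponential moment under $\Q$. We use Lamperti's test \cite{La}. Taylor's formula gives, as $w\to\infty$,
\[ \E^\Q\sqrt{\big((w\vee\zeta_1)+\xi_1\big)^+}=\sqrt w+\frac{\E^\Q\xi_1}{2w^{1/2}}-\frac{\E^\Q\xi_1^2}{8w^{3/2}}+O(w^{-5/2}). \]
For $w\ge w_*$, with $w_*$ large, the right side is at most $\sqrt w-cw^{-3/2}$. Let $N=\inf\{j:w_j\le w_*\}$. Then $(w_{j\wedge N}^+)^{1/2}$ is a non-negative $\Q$-supermartingale, so it converges, and $\sum_{j<N}w_j^{-3/2}<\infty$. These two facts force $N<\infty$, $\Q$-almost surely. Therefore
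\[ \E\big[|X_{S_{4N}}|^\alpha;\,N<\infty\big]=\Q(N<\infty)=1. \]
This proves the claim with $\rho_*=e^{-w_*}$, and also with any smaller number.

\smallskip
\emph{Step 2.} On $\Gamma_d\setminus\{0\}$ we have $\partial h/\partial x_2>0$. So we may take $\rho_*<1$ so small that
\[ \gamma=h(1,\rho_*/2)/h(1,0)>1. \]
Suppose that a post with base $r$ and ratio $\rho_*$ is available. Follow the solution from its midpoint until it hits $\Gamma_d$, at a point $(r',0)$. The upper half of the post is carried along rigidly and becomes an available post with base $r'$. Lemma \ref{lem-cross} with $\lambda=\alpha$ gives $\E(r')^\alpha=\gamma r^\alpha$.

Alternate this with Step 1. For each $n$ we obtain a stopping time $\tau_n$ of $B$ such that, on $\{\tau_n<\infty\}$, a post with ratio $\rho_*$ and base $r_n$ is available at time $\tau_n$, and
\[ \E[r_n^\alpha;\,\tau_n<\infty]=\gamma^n. \]

\smallskip
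\emph{Step 3.} Let $\Phi^k$ and $\alpha_k$ correspond to $(a_k,b_k)$. On $\{\tau_n<\infty\}$ the two ends of the post are reached by solutions that avoid the origin. By (F1) these are the only solutions from their starting points up to time $\tau_n$. By Lemma \ref{lem-osc}(ii) they are limits of solutions with parameters $(a_k,b_k)$ and the same starting points. So for all large $k$ the continuum $\Phi^k_{\tau_n}(J')$ meets the disc of radius $2r_n$ and has diameter at least $\rho_*r_n/2$.

By Lemma \ref{lem-V}(ii), $V_k(\Phi^k_{\tau_n}(J'))\ge cr_n^{\alpha_k}$ for these $k$, with $c$ independent of $n$ and $k$. Fatou's lemma and \eqref{V-super} give $\liminf_kV_k(J')\ge c\gamma^n$. Since $n$ is arbitrary and $V_k(I)\ge cV_k(J')$, the proposition follows.
\end{proof}

Together with Proposition \ref{prop-nonuni}, this shows that no sequence in $\calA$ converges to a point of $\calB$. Theorem \ref{main-theorem}(ii) is proved.

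\section{A sufficient condition for uniqueness}\label{sect-uni}

We treat (A) and (P) together. A \emph{bundle} is a process $K_t$ of compact sets of one of two kinds. A \emph{full bundle} has the form $K_t=\Phi_t(K_0)$. A \emph{pair} has the form $K_t=\{X_t,Y_t\}$, where $X$ and $Y$ are adapted solutions for the same filtration and the same Brownian motion. Conditionally on the past, the future of a bundle after a finite stopping time is a bundle of the same kind.

Fix a point $(a_*,b_*)\in\calQ\setminus\calB$. At this point, \eqref{G-prop} gives
\[ \log\big[(\beta\vee1)^qG(\alpha-q)\big]=q(\log^+\beta-\mu)+O(q^2), \]
which is negative for small $q>0$. Fix such a $q<\alpha$. By continuity there are $\delta\in(0,\pi/4)$, a number $p_0$, and a compact neighborhood $\calN$ of $(a_*,b_*)$ such that throughout $\calN$ we have $q<\alpha<p_0<\alpha+q$ and
\begin{equation}\label{choice}
(\beta\vee1)^q\,G_\delta(p-q)\le1,\qquad\alpha\le p\le p_0.
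\end{equation}
From now on $(a,b)\in\calN$, and constants may depend on $\calN$, $q$, $p_0$ and $\delta$.

For a bundle define
\begin{equation}\label{def-W}
r_t=\max_{x\in K_t}|x|,\qquad \Delta_t=\diam K_t,\qquad W_p(t)=\Delta_t^q\,r_t^{p-q},
\end{equation}
and let $\sigma_\ell=\inf\{t\ge0:r_t=\ell\}$ for $\ell\ge0$. The process $W_p$ is continuous and $W_p\le2r^p$. Put $\rho_\circ=\frac13\sin\delta$, and say that the bundle is \emph{wide} at time $t$ if $\Delta_t\ge\rho_\circ r_t$. This includes the case $r_t=0$.

\begin{lemma}\label{lem-narrow}
The first time $\tau_*$ at which a bundle is wide is almost surely finite. There is $C_1\ge1$ such that
\[ \E W_p(\tau)\le C_1W_p(0) \]
for all $p\in[\alpha,p_0]$ and all stopping times $\tau\le\tau_*$.
\end{lemma}

\begin{proof}
Assume that $\tau_*>0$, and let $X$ be the solution from a point of $K_0$, stopped at the origin. The bundle is wide when $X$ reaches the origin, so $\tau_*<\infty$. Before $\tau_*$ we have $|X|\ge\frac23r>0$.

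Divide $[0,\tau_*)$ into alternating phases. A $d$-phase lasts until $\arg X=\frac\pi2-\delta$, and a $u$-phase lasts until $\arg X=\delta$. Begin with a $d$-phase if $\arg X_0\le\pi/4$ and with a $u$-phase otherwise. In a $d$-phase,
\[ \dist(X,\Gamma_u)\ge\tfrac23r\sin\delta>\Delta, \]
so no member of the bundle touches $\Gamma_u$. By Lemma \ref{lem-norm}(i), the diameter $\Delta^{(d)}$ of the bundle in the norm $N_d$ is then non-increasing. Put $\lambda=p-q$. It follows that $M_d=(\Delta^{(d)})^qH_d^\lambda(X)$ is a local supermartingale in $d$-phases. Similarly $M_u=(\Delta^{(u)})^qH_u^\lambda(X)$ is a local supermartingale in $u$-phases.

By \eqref{norm-comp}, $M_u\le k_1M_d$ at the end of a $d$-phase and $M_d\le k_2M_u$ at the end of a $u$-phase, where
\[ k_1=(b')^q\frac{\cos(\lambda\delta-\theta_2)}{\cos(\lambda(\frac\pi2-\delta)-\theta_1)},\qquad
k_2=a^q\frac{\cos(\lambda\delta-\theta_1)}{\cos(\lambda(\frac\pi2-\delta)-\theta_2)}. \]
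By \eqref{choice}, $k_1k_2\le1$. So the process that equals $k_1M_d$ in $d$-phases and $M_u$ in $u$-phases has no upward jumps. It is a non-negative local supermartingale, and it is comparable to $W_p$. Only finitely many phases occur before $|X|$ leaves $[1/n,n]$. Stop at the minimum of that time and $\tau$, and apply Fatou's lemma as $n\to\infty$.
\end{proof}

Set
\begin{equation}\label{def-eps0}
\eps_0=\rho_\circ^q/(8C_1),\qquad\eta_0=(\eps_0/2)^{1/q}.
\end{equation}

\begin{proposition}\label{prop-uni}
Let $(a,b)\in\calN$ and $R>2$, and consider the inequality
\begin{equation}\label{finite-size}
\int_2^R\E\big[W_\alpha(\sigma_\ell);\,\sigma_\ell<\sigma_{\eta_0}\big]\,\frac{d\ell}\ell\le\eps_0\log\frac R2.
\end{equation}
If it holds for all full bundles with $r_0=1$, then $(a,b)\in\calA$. If it holds for all pairs with $r_0=1$, then $(a,b)\in\calP$.
\end{proposition}

\begin{proof}
All bundles in this proof are of the kind for which \eqref{finite-size} is assumed. Choose $p\in(\alpha,p_0]$ with $R^{p-\alpha}\le2$.

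\smallskip
\emph{Step 1.} We show that for every stopping time $\tau$,
\begin{equation}\label{global}
\E\big[W_p(\tau);\,\tau<\sigma_0\big]\le CR^pr_0^p.
\end{equation}
By scaling we may take $r_0=1$. Let $U$ be independent of everything else, with $\log U$ uniform on $[\log2,\log R]$, and let $T'=\sigma_U\wedge\sigma_{\eta_0}$. By \eqref{finite-size},
\[ \E W_p(T')\le2\,\E W_\alpha(T')\le2(\eps_0+2\eta_0^\alpha)\le4\eps_0. \]
Let $T_1$ be the first time $t\ge T'$ at which the bundle is wide. By Lemma \ref{lem-narrow},
\[ \E r_{T_1}^p\le\rho_\circ^{-q}\,\E W_p(T_1)\le4C_1\rho_\circ^{-q}\eps_0=\tfrac12. \]
Put $T_0=0$. Repeat the construction from time $T_1$ on the scale $r_{T_1}$, with a new copy of $U$, and continue in this way. If $r_{T_n}=0$, put $T_{n+1}=T_n$. Then $\E r_{T_n}^p\le2^{-n}$, so $r_{T_n}\to0$ almost surely. By the continuity of $r$, the intervals $[T_n,T_{n+1})$ cover $[0,\sigma_0)$.

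On the first part of $[T_n,T_{n+1})$ we have $W_p\le2R^pr_{T_n}^p$, and on the second part Lemma \ref{lem-narrow} applies. Hence
\[ \E\big[W_p(\tau);\,T_n\le\tau<T_{n+1}\big]\le CR^p2^{-n}. \]
Summing over $n$ gives \eqref{global}.

\smallskip
\emph{Step 2.} Now let $K_0=\{0\}$. Fix $\gamma>0$ and let $\tau=\inf\{t:W_p(t)\ge\gamma\}$. Take $\eps<1$ with $2\eps^p<\gamma$. Consider the successive intervals that begin when $r$ reaches $\eps$ and end when $r$ next equals 0. Outside these intervals $W_p<\gamma$. By \eqref{global}, each of them contains $\tau$ with conditional probability at most $CR^p\eps^p/\gamma$.

On the other hand, apply (F3) to a point of the bundle at distance $\eps$ from the origin. This shows that in each interval $r$ reaches 1 with conditional probability at least $c\eps^\alpha$. So the expected number of intervals that begin before $\sigma_1$ is at most $C\eps^{-\alpha}$, and
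\[ \P(\tau<\sigma_1)\le CR^p\eps^{p-\alpha}/\gamma. \]
Let $\eps\to0$ and then $\gamma\to0$. We find that $\Delta_t=0$ for $t<\sigma_1$, and by scaling for all $t$. Solutions from any other point agree until they reach the origin, so the proposition follows.
\end{proof}

\section{Pairs of solutions}\label{sect-pairs}

We keep the notation of Section \ref{sect-uni}. The next proposition says that where (A) holds, pairs satisfy much more than \eqref{finite-size}, uniformly in the parameters.

\begin{proposition}\label{prop-key}
There is a constant $C_2$ such that for all $(a,b)\in\calA\cap\calN$ and all pairs with $r_0=1$,
\begin{equation}\label{green}
\int_2^\infty\E\big[W_\alpha(\sigma_\ell);\,\sigma_\ell<\sigma_0\big]\,\frac{d\ell}\ell\le C_2.
\end{equation}
\end{proposition}

\begin{proof}
Since $(a,b)\in\calA$, the solutions $X$ and $Y$ are adapted to the filtration $\{\calF_t\}$ of $B$, and they agree after they meet. Put $T_0=0$. Given $T_n$, let $R_n=r_{T_n}$ and $T_n'=T_n+R_n^2$, and let $T_{n+1}$ be the first time $t\ge T_n'$ at which the pair is wide. These times are finite. If they have a finite limit, then $R_n\to0$. So the intervals $[T_n,T_{n+1})$ cover $[0,\sigma_0)$.

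\smallskip
\emph{Step 1.} We prove that
\begin{equation}\label{sum-R}
\E\sum_{n\ge0}R_n^\alpha\le C.
\end{equation}
By Theorem \ref{thm-crit} and Lemma \ref{lem-V}(iii), there is $C_3$ such that
\begin{equation}\label{V-upper}
V(\Lambda(x,y))\le C_3(|x|\vee|y|)^\alpha.
\end{equation}
This also holds for $x=y=0$, because $V(\{0\})=0$ under (A). Let $c_0=c_0(\rho_\circ)$ be as in Lemma \ref{lem-steer}. By Lemma \ref{lem-V}(ii) there is $c_3>0$ such that
\begin{equation}\label{V-lower}
V(K)\ge2c_3r^\alpha\quad\text{if }\dist(0,K)\le r\text{ and }\diam K\ge c_0r.
\end{equation}
Choose $\eta\in(0,1)$ with $C_3\eta^\alpha\le c_3$ throughout $\calN$.

We construct an adapted continuum $A_t$ that contains $X_t$ and $Y_t$. Start with $A_0=\Lambda(X_0,Y_0)$ and let it evolve under $\Phi$, subject to the following replacements. For $n\ge1$ let $E_n$ be the event that $R_n>0$ and that at time $T_n'$ we have
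\[ |X|\vee|Y|\le\eta R_n\qquad\text{and}\qquad\diam A\ge c_0R_n. \]
If $E_n$ occurs, replace $A$ at time $T_n'$ by $\Lambda(X_{T_n'},Y_{T_n'})$. By \eqref{V-upper} and \eqref{V-lower}, this lowers $V(A)$ by at least $c_3R_n^\alpha$.

The pair is wide at time $T_n$, so $\diam A_{T_n}\ge\rho_\circ R_n$. Lemma \ref{lem-steer}(ii), on the scale $R_n$, gives $\P(E_n\mid\calF_{T_n})\ge c(\rho_\circ,\eta)$ on $\{R_n>0\}$. Apply \eqref{V-super} on $[T_n,T_n']$ and on $[T_n',T_{n+1}]$. We obtain
\[ \E V(A_{T_{n+1}})\le\E V(A_{T_n})-c_3\,c(\rho_\circ,\eta)\,\E R_n^\alpha,\qquad n\ge1. \]
Since $V\ge0$, $R_0=1$ and $\E V(A_{T_1})\le V(A_0)\le C_3$, summation gives \eqref{sum-R}.

\smallskip
\emph{Step 2.} By Lemma \ref{lem-osc}(i), the supremum of $W_{p_0}$ over $[T_n,T_n']$ has conditional expectation at most $CR_n^{p_0}$ given $\calF_{T_n}$. On $[T_n',T_{n+1}]$ we use Lemma \ref{lem-narrow}. For $\ell\ge2$, the inequality $T_n\le\sigma_\ell$ implies $R_n\le\ell$. Therefore
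\[ \E\big[W_{p_0}(\sigma_\ell);\,T_n\le\sigma_\ell<T_{n+1}\big]\le C\,\E\big[R_n^{p_0};\,R_n\le\ell\big]. \]
Now $W_\alpha(\sigma_\ell)=\ell^{\alpha-p_0}W_{p_0}(\sigma_\ell)$. So the left side of \eqref{green} is at most
\[ C\,\E\sum_{n:\,R_n>0}R_n^{p_0}\int_{R_n}^\infty\ell^{\alpha-p_0}\,\frac{d\ell}\ell=\frac C{p_0-\alpha}\,\E\sum_{n\ge0}R_n^\alpha, \]
and \eqref{sum-R} completes the proof.
\end{proof}

In order to pass to nearby parameters we need to know that the law of a pair is determined, even when (P) may fail.

\begin{lemma}\label{lem-law}
For any $(a,b)\in\calQ$, the law of a pair $(X,Y)$ up to time $\sigma_0$ depends only on $(X_0,Y_0)$.
\end{lemma}

\begin{proof}
It suffices to work up to $\sigma_\eps$ for $0<\eps<r_0$. Suppose, say, that $|Y_0|\ge|X_0|$. Until $|Y|$ falls to $\eps/2$, the process $Y$ is a fixed function of $B$, by (F1). The law of $(X,B)$ is determined by (F2). So the law of $(X,Y,B)$ is determined up to that time. If $\sigma_\eps$ has not yet occurred, condition on the past and repeat the argument with the solution that is now farther from the origin. At each stage one of the solutions moves by at least $\eps/2$, so the stages do not accumulate.
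\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}(iii)]
Let $(a_*,b_*)\in\ol\calA$. By part (ii) of the theorem this point is not in $\calB$, so Section \ref{sect-uni} applies to it.

We begin with a remark on limits. Take a sequence of parameters tending to $(a_*,b_*)$, and for each of them a pair with $r_0=1$. By Lemma \ref{lem-osc}, a subsequence of the triples $(X^n,Y^n,B^n)$ converges in law to a triple $(X,Y,B)$ in which $X$ and $Y$ are solutions for $(a_*,b_*)$. The increments of $B$ after any time $t$ remain independent of the past of the triple. So the limit is again a pair.

By the Skorokhod representation theorem we may assume that the convergence is almost sure. For each outcome, $\sigma^n_\ell\to\sigma_\ell$ at every $\ell>2$ where the increasing function $\ell\mapsto\sigma_\ell$ is continuous. This excludes only countably many $\ell$. For the other $\ell$ we have $W^n_{\alpha_n}(\sigma^n_\ell)\to W_\alpha(\sigma_\ell)$, and
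\begin{equation}\label{semicont}
\limsup_n\bone_{\{\sigma^n_\ell<\sigma^n_{\eta_0}\}}\le\bone_{\{\sigma_\ell<\sigma_0\}}\le\liminf_n\bone_{\{\sigma^n_\ell<\sigma^n_0\}}.
\end{equation}

First take the parameters in $\calA\cap\calN$ and keep the starting points fixed. By Proposition \ref{prop-key}, Fatou's lemma and the second inequality in \eqref{semicont}, the limiting pair satisfies \eqref{green}. By Lemma \ref{lem-law}, every pair with parameters $(a_*,b_*)$ and $r_0=1$ satisfies \eqref{green}.

Next choose $R$ with $\eps_0\log(R/2)>C_2$. Suppose that every neighborhood of $(a_*,b_*)$ contains parameters for which some pair with $r_0=1$ violates \eqref{finite-size}. Take a limit of such pairs. The random variables in \eqref{finite-size} are bounded by $2R$. So the reverse Fatou lemma and the first inequality in \eqref{semicont} show that, for the limiting pair, the left side of \eqref{green} is at least $\eps_0\log(R/2)$. This is a contradiction.

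Hence \eqref{finite-size} holds for all pairs with $r_0=1$ and all parameters in some neighborhood of $(a_*,b_*)$. By Proposition \ref{prop-uni}, that neighborhood is contained in $\calP$.
\end{proof}

\section{Uniqueness for almost every path}\label{sect-end}

\begin{proof}[Proof of Theorem \ref{main-theorem}(i)]
Let $(a_*,b_*)\in\calD$. This point is not in $\calB$, and we use the notation of Section \ref{sect-uni}. We verify \eqref{finite-size} for full bundles at all nearby parameters.

\smallskip
\emph{Step 1.} Here the parameters are $(a_*,b_*)$, and $\alpha_*$ is the corresponding value of $\alpha$. Let $D_1$ be the part of $D$ in the unit disc, let $\ol K_t=\Phi_t(D_1)$, and let $\ol r_t=\max_{x\in\ol K_t}|x|$. By Lemma \ref{lem-norm}(ii), $\diam\ol K_t\le C_4$ for all $t$.

Consider the driving function $f(t)=(0,-Nt)$. The solution, which is unique, moves down to $\Gamma_d$, slides to the origin at speed $a_*N$, and stays there. If $N$ is large, all solutions from the disc of radius $C_4$ are at the origin at time 1. Use Lemma \ref{lem-osc}(ii) and the fact that Wiener measure has full support. They show that, with probability at least some $c_4>0$, all solutions from that disc driven by $B$ are within $\eta_0/2$ of the origin at time 1.

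Let $X$ be the solution from the origin, and let $\ol\sigma$ be the first time that $\ol r\le\eta_0/2$. Divide time into rounds, each consisting of one unit of time followed by a wait until $X$ is at the origin. At the start of a round $\ol K$ lies in the disc of radius $C_4$. So the expected number of rounds that begin before $\ol\sigma$ is at most $1/c_4$, and $\ol\sigma<\infty$ almost surely. We have $\ol r\le|X|+C_4$. By Lemma \ref{lem-osc}(i) and (F3), in each round $\ol r$ reaches $\ell-1$ with conditional probability at most $C\ell^{-\alpha_*}$. Therefore
\begin{equation}\label{tail}
\P\Big(\sup_{t\le\ol\sigma}\ol r_t\ge\ell-1\Big)\le C\ell^{-\alpha_*},\qquad\ell\ge2.
\end{equation}

\smallskip
\emph{Step 2.} For general $(a,b)$, let $E$ be the event that for all $t\le\ol\sigma$ the set $\Phi_t(D_1)$ lies within distance $\eta_0/2$ of $\ol K_t$. By Lemma \ref{lem-osc}(ii), $\P(E)\to1$ as $(a,b)\to(a_*,b_*)$.

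Take a full bundle with $r_0=1$. On $E$ we have $\sigma_{\eta_0}\le\ol\sigma$, and up to time $\ol\sigma$ we have $\Delta_t\le C_4+1$ and $r_t\le\ol r_t+1$. By \eqref{tail}, for $2\le\ell\le R$,
\[ \E\big[W_\alpha(\sigma_\ell);\,\sigma_\ell<\sigma_{\eta_0}\big]\le C\ell^{\alpha-q-\alpha_*}+2R\,\P(E^c). \]
If $\alpha-\alpha_*\le q/2$, the first term contributes to the integral in \eqref{finite-size} at most a constant that does not depend on $R$. Choose $R$ so that this constant is less than $\frac12\eps_0\log(R/2)$. Then \eqref{finite-size} holds for all full bundles with $r_0=1$ once $(a,b)$ is close enough to $(a_*,b_*)$. Proposition \ref{prop-uni} gives $(a,b)\in\calA$.
\end{proof}

The proof of Theorem \ref{main-theorem} is complete. We end with the interpretation of (A) mentioned in the introduction. It shows that for $(a,b)\in\calU_2$ every version of the strong solution from $x\ne0$ is discontinuous at almost every Brownian path.

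\begin{proposition}\label{prop-cont}
Fix $x\in D\setminus\{0\}$, and let $\Psi$ be a map from $\calC$ to the space of continuous paths.

(i) If $(a,b)\in\calA$ and $\Psi(f)$ is a solution from $x$ driven by $f$ for every $f$, then $\Psi$ is continuous at almost every Brownian path.

(ii) If $(a,b)\notin\calA$ and $\Psi(f)$ is such a solution for almost every Brownian path $f$, then $\Psi$ is discontinuous at almost every Brownian path.
\end{proposition}

\begin{proof}
Part (i) follows from Lemma \ref{lem-osc}(ii). For (ii), let $g$ be any solution from $x$ driven by any $f\in\calC$. By Theorem \ref{main-theorem}(iv) it is enough to find $f_n\to f$ with $\Psi(f_n)\to g$.

Let $\eps=1/n$. Choose a partition $\{t_k\}$ of $[0,n]$ such that $g$, $m_d$ and $m_u$ oscillate by less than $\eps$ on each interval. Choose points $z_k\in D\setminus\{0\}$ within $\eps$ of $g(t_k)$, with $z_0=x$. On $[t_k,t_{k+1}]$ let $\wt g$ go from $z_k$ to $z_{k+1}$ inside the convex set
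\[ \{z\in D\setminus\{0\}:|z-g(t_k)|\le2\eps\}. \]
If $m_d$ increases on this interval, then the set meets $\Gamma_d$. In that case let $\wt g$ pause on $\Gamma_d$ while a function $\wt m_d$ increases by the same amount as $m_d$. Do the same for $m_u$. Now \eqref{def-SP} defines a driving function $\wt f$ within $C\eps$ of $f$ on $[0,n]$, for which $\wt g$ is a solution.

This solution avoids the origin, so it is unique on $[0,n]$. By Lemma \ref{lem-osc}(ii), all solutions driven by functions close enough to $\wt f$ on $[0,n]$ are within $\eps$ of $\wt g$ there. Wiener measure has full support, so among these functions there is an $f_n$, within $\eps$ of $\wt f$ on $[0,n]$, for which $\Psi(f_n)$ is a solution. Then $f_n\to f$ and $\Psi(f_n)\to g$.
\end{proof}

\section{Index of notation}\label{sect-notation}

\noindent Functions: $h$ \eqref{def-h};\quad $\varphi,V$ \eqref{def-V};\quad $N_d,N_u$ \eqref{def-N};\quad $H_d^\lambda,H_u^\lambda$ \eqref{def-H};\quad $G,G_\delta$ \eqref{def-G}
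\medskip

\noindent Parameters: $\alpha,\beta,\mu$ \eqref{def-param};\quad $a,b,\theta_1,\theta_2$ Section \ref{sect-intro};\quad $\chi$ Lemma \ref{lem-osc};\quad $c_0$ Lemma \ref{lem-steer};\quad $q,p_0,\rho_\circ$ Section \ref{sect-uni};\quad $\eps_0,\eta_0$ \eqref{def-eps0}
\medskip

\noindent Processes and times: $\Phi_{s,t},\Phi_t$ Section \ref{sect-prelim};\quad $S_j$ Section \ref{sect-cross};\quad $r_t,\Delta_t,W_p,\sigma_\ell$ \eqref{def-W}
\medskip

\noindent Sets in the plane: $D$ Section \ref{sect-intro};\quad $\Gamma_d,\Gamma_u$ Section \ref{sect-prelim};\quad $I,J,J'$ \eqref{def-I};\quad $\Lambda(x,y)$ \eqref{def-Lambda}
\medskip

\noindent Sets of parameters: $\calQ,\calD,\calA,\calP,\calB,\calU_1,\calU_2$ Section \ref{sect-prelim};\quad $\calN$ Section \ref{sect-uni}

\end{document}
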